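\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{xcolor}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\OO}{\mathcal O}
\newcommand{\CC}{\mathcal C}
\newcommand{\RR}{\mathbb R}
\newcommand{\XX}{\mathsf X}
\newcommand{\KK}{\mathsf K}
\newcommand{\pp}{{\bf p}}
\newcommand{\dfn}[1]{\textcolor{blue}{\emph{#1}}}

\title{Polytopality of Ornamentation Lattices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Abram, Bastidas, G\'elinas, Pilaud, and Sack conjectured that the ornamentation lattice of every directed graph is the transitive closure of the graph of a polytope oriented by a linear functional. We disprove this conjecture: it fails for a directed tree with $5$ vertices and for the complete directed graph with $3$ vertices. We then prove that it holds for every acyclic directed graph with at least $604$ non-isolated vertices. Thus, up to isolated vertices, the set of acyclic counterexamples is nonempty and finite. The counterexamples rely on linked cycles in spatial graphs, while the polytopes are perturbations of cubes by supermodular functions.
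\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Let $D$ be a finite directed graph with no loops or repeated edges. An \dfn{ornament} hung at a vertex $v$ is a set $S$ of vertices such that $v\in S$ and every element of $S$ can reach $v$ along a directed path inside $S$. An \dfn{ornamentation} of $D$ is a function $\varrho$ that assigns to each vertex $v$ an ornament $\varrho(v)$ hung at $v$ so that
\[u\in\varrho(v)\quad\Longrightarrow\quad\varrho(u)\subseteq\varrho(v).\]
Write $\varrho\leq\varrho'$ if $\varrho(v)\subseteq\varrho'(v)$ for every $v$. This makes the set $\OO(D)$ of ornamentations into a lattice \cite{ABGPS}, the \dfn{ornamentation lattice} of $D$. A directed path gives a Tamari lattice, and a complete directed graph gives the lattice of preorders on its vertex set.

Let $P$ be a convex polytope, and let $\lambda$ be a linear functional that is not constant on any edge of $P$. Orient each edge so that $\lambda$ increases. The transitive closure of this orientation is a partial order on the vertices of $P$. If a poset $L$ is isomorphic to such a partial order, we say that $L$ is \dfn{polytopal} and that $P$ \dfn{realizes} $L$. Note that $P$ may have edges that are not cover relations.

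Defant and Sack \cite{DS} introduced ornamentations of rooted trees in order to prove that the posets arising from operahedra are lattices. Ornamentation lattices have since been studied for their own sake \cite{AD,BCLT,Sack}. Abram, Bastidas, G\'elinas, Pilaud, and Sack \cite{ABGPS} considered arbitrary directed graphs. They call a directed tree \dfn{unstarred} if it has no directed path (possibly of length $0$) from a vertex with at least two incoming edges to a vertex with at least two outgoing edges. They realized the ornamentation lattice of every unstarred tree by a hypergraphic polytope; the rooted case answers a question that they attribute to Defant and Sack. They then proposed the following.

\begin{conjecture}[{\cite[Section~1]{ABGPS}}]\label{conj}
The lattice $\OO(D)$ is polytopal for every directed graph $D$.
\end{conjecture}

Let $\XX$ be the directed tree with edges $1\to3$, $2\to 3$, $3\to4$, $3\to5$. Let $\KK$ be the directed graph on $\{1,2,3\}$ with all six possible edges. Our first theorem disproves Conjecture~\ref{conj}.

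\begin{theorem}\label{thm:false}
Neither $\OO(\XX)$ nor $\OO(\KK)$ is polytopal.
\end{theorem}

Every other directed tree with at most $5$ vertices is unstarred, so $\XX$ is the unique smallest counterexample among trees. One might now expect every tree that contains $\XX$ to be a counterexample as well. Our second theorem shows that this is far from true. When $D$ is acyclic, write $u\prec v$ if $u\neq v$ and there is a directed path from $u$ to $v$.

\begin{theorem}\label{thm:true}
Let $D$ be an acyclic directed graph, and let $k$ be the number of cover relations of the order $\prec$. If $k\geq302$, then $\OO(D)$ is realized by a polytope of dimension $k$.
\end{theorem}

Every non-isolated vertex lies in a cover relation of $\prec$, and isolated vertices do not affect $\OO(D)$. Hence, the two theorems yield the following corollary.

\begin{corollary}
Conjecture~\ref{conj} holds for all directed trees with at least $303$ vertices and for all acyclic directed graphs with at least $604$ non-isolated vertices. Up to isomorphism and isolated vertices, the set of acyclic counterexamples is nonempty and finite.
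\end{corollary}

We have not optimized these constants. We do not determine the full list of acyclic counterexamples, and we prove nothing about large graphs with directed cycles.

Defant and Sack embed their poset in a product and show that each cover relation changes just one coordinate \cite[Lemma~3.4]{DS}. We regard the ornaments $\varrho(v)$ as coordinates and prove a similar fact in Lemma~\ref{lem:covers}. Where they use their fact to construct joins, we use ours to construct supporting hyperplanes. It lets us hold all ornaments but one in place with only logarithmically many parameters.

Two ideas come from elsewhere. The first is Topkis's observation that the maximizers of a supermodular function form a sublattice \cite{Topkis}. The second is that a few parameters can single out exponentially many optimal solutions, as in the work of Allman, Lo, and McCormick on parametric minimum cuts \cite{ALM} and in the neighborly cubical polytopes of Joswig and Ziegler \cite{JZ}. Equation~\eqref{eq:register} is our version of this phenomenon.

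Section~\ref{sec:prelim} fixes terminology, and Section~\ref{sec:counter} proves Theorem~\ref{thm:false}. In Section~\ref{sec:super}, we show how to build a polytope from a short list of supermodular functions. Sections~\ref{sec:coord}, \ref{sec:signals}, and \ref{sec:columns} produce such a list for $\OO(D)$ and prove Theorem~\ref{thm:true}. Section~\ref{sec:future} lists some open questions.

\section{Preliminaries}\label{sec:prelim}

All posets are finite, and $[n]=\{1,\ldots,n\}$. We write $x\lessdot y$ for a cover relation and $\hat0$ for a least element. A walk in a Hasse diagram may use both upward and downward steps. We refer to \cite{Ziegler} for standard facts about polytopes.

Suppose $P$ realizes $L$, and identify $L$ with the vertex set of $P$. Every cover relation is an edge of $P$, and the endpoints of every edge are comparable. The vertices of a nonempty face $F$ include a greatest one, namely, the only vertex with no ascending edge in $F$. Dually, they include a least one.

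Let $L$ be a lattice. A function $f\colon L\to\RR$ is \dfn{strictly supermodular} if
\[f(x\vee y)+f(x\wedge y)>f(x)+f(y)\]
whenever $x$ and $y$ are incomparable. A list of functions \dfn{exposes} a cover relation $x\lessdot y$ if $\{x,y\}$ is the set of maximizers of some nonnegative linear combination of the functions in the list.

We will use that a real vector space of dimension $b$ is the set of nonnegative combinations of some $b+1$ vectors. We also need two classical results.

\begin{proposition}[\cite{CG,Sachs}]\label{prop:CGS}
Every piecewise-linear embedding of $K_6$ or $K_{3,3,1}$ in $\RR^3$ contains two vertex-disjoint cycles with odd linking number.
\end{proposition}

\begin{proposition}[\cite{Dilworth}]\label{prop:Dilworth}
A poset whose largest antichain has $r$ elements can be partitioned into $r$ chains.
\end{proposition}

\section{Counterexamples}\label{sec:counter}

Throughout this section, $P$ is a polytope that realizes a poset $L$ by means of a functional $\lambda$. We will bound $\dim P$ from above and from below.

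\begin{lemma}\label{lem:upper}
Every element $z\in L$ belongs to a chain with $\dim P+1$ elements.
\end{lemma}

\begin{proof}
We show by induction that each face $F$ containing $z$ has $\dim F+1$ vertices that form a chain containing $z$. This is clear if $\dim F=0$. Otherwise, choose $a\neq z$ that is either the least or the greatest vertex of $F$. Some facet of $F$ contains $z$ but not $a$. Add $a$ to the chain for that facet.
\end{proof}

For a nonempty order ideal $I$ of $L$, let $P_I$ be the union of the faces of dimension at most $2$ whose vertices all lie in $I$.

\begin{lemma}\label{lem:ideal}
Every closed walk in the graph of $P_I$ is null-homotopic in $P_I$.
\end{lemma}

\begin{proof}
We use induction on $|I|$, the case $|I|=1$ being trivial. Let $z\neq\hat 0$ be a maximal element of $I$. The edges of $P_I$ at $z$ are the descending edges at $z$. They correspond to the vertices of a vertex figure $Q$ at $z$ on which $\lambda<\lambda(z)$. These vertices induce a connected subgraph of the graph of $Q$, since each has a $\lambda$-decreasing path to the face of $Q$ that minimizes $\lambda$.

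Hence, any two descending edges at $z$ are joined by a sequence of descending edges at $z$ in which consecutive terms lie in a common $2$-face. Such a $2$-face has $z$ as its greatest vertex, so it lies in $P_I$. By pushing the walk across these $2$-faces, we deform it into a walk in the graph of $P_{I\setminus\{z\}}$.
\end{proof}

\begin{proposition}\label{prop:lower}
Let $H$ be $K_5$ or $K_{3,3}$. Suppose we are given an element $z_a\in L$ for each vertex $a$ of $H$ and a walk $W_e$ from $z_a$ to $z_b$ in the Hasse diagram of $L$ for each edge $e=\{a,b\}$. Assume that whenever $e\cap e'=\emptyset$, every element of $W_e$ is incomparable to every element of $W_{e'}$. Then $\dim P\geq5$.
\end{proposition}

\begin{proof}
Suppose $\dim P\leq4$. Then the $2$-skeleton of $P$ embeds piecewise linearly in $\RR^3$; in dimension $4$, use a Schlegel diagram. Form $G$ by adding to $H$ an apex adjacent to every vertex, so that $G$ is $K_6$ or $K_{3,3,1}$. Map $G$ to the graph of $P$ by sending each edge $e$ of $H$ along $W_e$, sending the apex to $\hat0$, and sending the edge from the apex to $a$ along a saturated chain from $\hat0$ to $z_a$.

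Consider two vertex-disjoint cycles of $G$. One of them, say $C$, is the triangle formed by the apex and an edge $e$ of $H$. The other, $C'$, uses only edges of $H$ disjoint from $e$. Let $I$ be the order ideal generated by $W_e$. The image of $C$ lies in $P_I$. The image of $C'$ has no vertex in $I$, so it is disjoint from $P_I$. By Lemma~\ref{lem:ideal}, the two images have linking number $0$.

A sufficiently small general-position perturbation turns our map into an embedding of $G$ in $\RR^3$ and changes none of these linking numbers. This contradicts Proposition~\ref{prop:CGS}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:false}]
We record an ornamentation $\varrho$ of $\XX$ as a triple $(S;A,B)$. Here, $S=\varrho(3)\cap\{1,2\}$. We put $A=*$ if $\varrho(4)=\{4\}$ and $A=\varrho(4)\cap\{1,2\}$ otherwise, and we define $B$ from $\varrho(5)$ in the same way. The triples that occur are those in which each of $A$ and $B$ is either $*$ or a superset of $S$. The order is componentwise, with $*$ below $\emptyset$. We omit braces from sets.

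Suppose $P$ realizes $\OO(\XX)$, and let $z_0=(12;*,*)$. The elements weakly below $z_0$ are the four triples $(S;*,*)$. Those weakly above $z_0$ are the four triples $(12;A,B)$ with $A,B\in\{*,12\}$. Both sets are Boolean lattices of rank $2$, so a chain through $z_0$ has at most $5$ elements. Lemma~\ref{lem:upper} gives $\dim P\leq4$.

Now let
\[z_1=(\emptyset;1,\emptyset),\quad z_2=(\emptyset;2,\emptyset),\quad z_3=(\emptyset;\emptyset,1),\quad z_4=(\emptyset;\emptyset,2).\]
These are the atoms of the Boolean interval $[(\emptyset;\emptyset,\emptyset),(\emptyset;12,12)]$. For distinct $a,b\in[4]$, let $W_{ab}$ be the walk $z_a\lessdot z_a\vee z_b\gtrdot z_b$. Two such walks with disjoint index sets have no comparable elements. Let $W_{10}$ be the walk
\[(\emptyset;1,\emptyset)\gtrdot(\emptyset;1,*)\lessdot(1;1,*)\gtrdot(1;*,*)\lessdot(12;*,*).\]
The symmetries $1\leftrightarrow2$ and $4\leftrightarrow5$ of $\XX$ fix $z_0$ and together permute $z_1,\ldots,z_4$ simply transitively. We use them to define $W_{20},W_{30},W_{40}$.

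Let $x$ lie on $W_{10}$, and let $y$ lie on $W_{23}$, $W_{24}$, or $W_{34}$. We have $1\in x(3)\cup x(4)$ and $1\notin y(3)\cup y(4)$, so $x\not\leq y$. At least one of $z_2,z_3,z_4$ is weakly below $y$, and none of them is weakly below $x$, so $y\not\leq x$. By symmetry, Proposition~\ref{prop:lower} applies with $H=K_5$. Thus, $\dim P\geq5$, a contradiction.

Next, identify $\OO(\KK)$ with the lattice of preorders on $[3]$, and write a preorder as its set of related pairs $ij$ with $i\neq j$. The elements weakly below $\{12,21\}$ form a Boolean lattice of rank $2$, as do the elements weakly above it. So a realization would again have dimension at most $4$. If $a\in\{12,23,31\}$ and $b\in\{21,32,13\}$, then $\{a,b\}$ is a preorder that covers $\{a\}$ and $\{b\}$. These nine walks satisfy the hypothesis of Proposition~\ref{prop:lower} with $H=K_{3,3}$, and we reach the same contradiction.
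\end{proof}

\section{Supermodularity}\label{sec:super}

Our polytopes will be built by mapping a lattice onto the vertices of a cube and then perturbing the images so that they separate.

\begin{proposition}\label{prop:cube}
Let $L$ be a lattice, let $k\geq2$, and let $(\sigma_1,\ldots,\sigma_k)\colon L\to\{-1,1\}^k$ be a surjective lattice homomorphism. Let $f_1,\ldots,f_{k-1}$ be strictly supermodular functions on $L$. Suppose each cover relation $x\lessdot y$ is exposed by the list of those $f_c$ for which $\sigma_c(x)=\sigma_c(y)$. Then $L$ is realized by a polytope of dimension $k$.
\end{proposition}

\begin{proof}
Let $h(z)$ be the number of elements weakly below $z$. Put $f_k^+=2^{h}$ and $f_k^-=2^{-h}$. Both are strictly supermodular, because $h$ is integer-valued and strictly order-preserving. For $c<k$, put $f_c^+=f_c^-=f_c$. Let $C$ be an upper bound for all $|f_c^\pm|$. Let $\gamma>0$ be a lower bound for $f(x\vee y)+f(x\wedge y)-f(x)-f(y)$ over all these functions $f$ and all incomparable $x,y$. Choose $\eta>0$ with $C\eta<1$ and $8k^2C^2\eta<\gamma$. Define $\pp(z)\in\RR^k$ by
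\[\pp_c(z)=\sigma_c(z)\left(1+\eta f_c^{\sigma_c(z)}(z)\right),\]
and let $P$ be the convex hull of these points. The last coordinate $\pp_k$ is strictly order-preserving on $L$. It will be our functional $\lambda$.

Let $x\lessdot y$, and let $\sum t_cf_c$ be a combination with maximizers $\{x,y\}$ as in the hypothesis. Set $t_c=0$ for the unused indices, and let $w_c=t_c\sigma_c(x)$. For all $z\in L$, we have
\[\langle w,\pp(z)\rangle\leq\sum_{c<k} t_c\,(1+\eta f_c(z)),\]
with equality when $z\in\{x,y\}$. So $x$ and $y$ are the only maximizers of the left side. Since $\pp(x)\neq\pp(y)$, these two points are the endpoints of an edge of $P$. Every element of $L$ lies in a cover relation, so $\pp$ is a bijection from $L$ to the vertex set of $P$.

Now take any $w\in\RR^k$ with $\max_c|w_c|=1$, and let $W(z)=\langle w,\pp(z)\rangle$. We claim that the maximizers of $W$ form a chain. Choose signs $\tau_c$ so that $w_c=\tau_c|w_c|$, and let
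\[L_w=\{z\in L:\sigma_c(z)=\tau_c\text{ whenever }|w_c|>kC\eta\}.\]
This is a sublattice of $L$. The function $W$ differs from $\sum w_c\sigma_c$ by at most $kC\eta$, and some element of $L$ has sign vector $\tau$. Comparing with that element shows that all maximizers lie in $L_w$. For $z\in L_w$, we have
\[W(z)=\sum_cw_c\sigma_c(z)+\eta\sum_c|w_c|f_c^{\tau_c}(z)+E(z),\qquad|E(z)|\leq2k^2C^2\eta^2.\]
Also, $\sigma_c(x\vee y)+\sigma_c(x\wedge y)=\sigma_c(x)+\sigma_c(y)$. Hence, if $x,y\in L_w$ are incomparable, then
\[W(x\vee y)+W(x\wedge y)-W(x)-W(y)\geq\eta\gamma-8k^2C^2\eta^2>0.\]
This proves the claim. Since $L$ is not a chain, $P$ lies in no hyperplane, so $\dim P=k$. Every edge of $P$ joins comparable elements and is oriented upward, and every cover relation is an edge. Therefore, $P$ realizes $L$.
\end{proof}

\section{Coordinates}\label{sec:coord}

From now on, $D$ is acyclic and has no isolated vertices. We identify its vertex set with $[n]$, where $n\geq2$, so that every edge $u\to v$ has $u<v$.

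A \dfn{slot} is a pair $(u,v)$ with $u\prec v$; it lies in \dfn{column} $v$. Number the slots $1,\ldots,N$ by increasing $v$ and, within a column, by decreasing $u$. Encode an ornamentation $\varrho$ by the vector in $\{0,1\}^N$ whose entry $\varrho[i]$ in the slot $i=(u,v)$ is $1$ exactly when $u\in\varrho(v)$. This embeds the poset $\OO(D)$ in $\{0,1\}^N$. We say that the slot $(u,v)$ is
\begin{itemize}
\item \dfn{forced} at $\varrho$ if $u\in\varrho(w)$ and $w\in\varrho(v)$ for some $w$ with $u\prec w\prec v$;
\item \dfn{blocked} at $\varrho$ if no out-neighbor of $u$ belongs to $\varrho(v)$;
\item \dfn{free} at $\varrho$ if it is neither forced nor blocked.
\end{itemize}
These conditions make sense for any $0/1$ vector, and they depend only on the entries in earlier slots. When those entries increase, a forced slot stays forced and an unblocked slot stays unblocked.

A vector encodes an ornamentation if and only if it has $1$ in every forced slot and $0$ in every blocked slot. Indeed, the first rule is the nesting condition, and the second says that each $\varrho(v)$ is an ornament because $D$ is acyclic.

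If all earlier entries obey these rules, then $(u,v)$ cannot be both forced and blocked. To see this, suppose it is forced by means of $w$. Then $u$ has an out-neighbor $u'\in\varrho(w)$. Either $u'=w$, or $(u',v)$ is an earlier forced slot. In both cases, $u'\in\varrho(v)$. We conclude that the ornamentations are obtained by filling the slots in order, with a choice at exactly the free slots. (In other words, $\OO(D)$ arises from a sequence of doublings of convex sets in the sense of Day \cite{Day}.)

\begin{example}
For the path $1\to2\to3$, the slots are $(1,2),(2,3),(1,3)$. The last slot is blocked after $00$ and $10$, free after $01$, and forced after $11$. We obtain the five vectors $000,100,010,011,111$.
\end{example}

\begin{lemma}\label{lem:joins}
The join $\varrho\vee\varrho'$ is obtained by filling the slots in order, putting $1$ in slot $i$ if it is forced and $\max(\varrho[i],\varrho'[i])$ otherwise. The meet $\varrho\wedge\varrho'$ is obtained by putting $0$ in slot $i$ if it is blocked and $\min(\varrho[i],\varrho'[i])$ otherwise.
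\end{lemma}

\begin{proof}
The first procedure yields a vector weakly above $\varrho$ and $\varrho'$. A slot blocked at this vector is blocked at both $\varrho$ and $\varrho'$, so it receives $0$. Hence, the vector is an ornamentation. Induction on the slots shows that it is weakly below every common upper bound. The proof for meets is dual.
\end{proof}

Call $(u,v)$ \dfn{short} if it is a cover relation of $\prec$, and let $k$ be the number of short slots. A short slot is an edge of $D$ and is always free. By Lemma~\ref{lem:joins}, the functions $\varrho\mapsto2\varrho[i]-1$, for $i$ short, form a surjective lattice homomorphism
\[(\sigma_1,\ldots,\sigma_k)\colon\OO(D)\to\{-1,1\}^k.\]

The next lemma is the analogue of \cite[Lemma~3.4]{DS} on which the construction rests.

\begin{lemma}\label{lem:covers}
Let $\varrho\lessdot\varrho'$ in $\OO(D)$. There is exactly one vertex $v$ with $\varrho(v)\neq\varrho'(v)$. Let $S=\varrho(v)$ and $S'=\varrho'(v)$, and let $u=\max(S'\setminus S)$. Then $S'=S\cup\varrho(u)$, and the following hold.
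\begin{enumerate}
\item[(a)] Every directed path to $v$ that lies in $S'$ but not in $S$ passes through $u$.
\item[(b)] If $s\in S'\setminus S$ and $s\neq u$, then $(s,v)$ is blocked at $\varrho$ and forced at $\varrho'$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $v$ be the largest vertex with $\varrho(v)\neq\varrho'(v)$, and define $S,S',u$ as above. On any path as in (a), the last vertex outside $S$ has an out-neighbor in $S$. So there exists $t\in S'\setminus S$ with an out-neighbor in $S$. For any such $t$, obtain $\varrho''$ from $\varrho$ by replacing $S$ with $S\cup\varrho(t)$.

The set $\varrho''(v)$ is an ornament contained in $S'$, and it contains $\varrho(w)$ for each of its elements $w$. If $w\neq v$ and $v\in\varrho(w)$, then $w>v$, so $\varrho(w)=\varrho'(w)\supseteq S'\supseteq\varrho''(v)$. Thus, $\varrho''$ is an ornamentation with $\varrho<\varrho''\leq\varrho'$, and so $\varrho''=\varrho'$.

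Since $t=\max\varrho(t)$, we find that $t=u$. Hence, $u$ is the only element of $S'\setminus S$ with an out-neighbor in $S$. All of the assertions follow.
\end{proof}

We call $(u,v)$ the \dfn{pivot} of the cover relation. It is the first slot in which $\varrho$ and $\varrho'$ differ.

\section{Signals}\label{sec:signals}

A \dfn{signal} is a tuple $g=(g_1,\ldots,g_N)$ in which $g_i$ is an order-preserving real function of the first $i-1$ entries of an ornamentation. Nonnegative combinations of signals are signals, and every vector in $\RR^N$ is a constant signal. We think of the sign of $g_i$ as an instruction for filling slot $i$ when it is free.

Let $\varrho\lessdot\varrho'$ have pivot $j$. A signal $g$ \dfn{follows} this cover relation if
\[(2z[i]-1)\,g_i(z)>0\quad\text{for each }z\in\{\varrho,\varrho'\}\text{ and each slot }i\neq j\text{ that is free at }z.\]
A list of signals \dfn{controls} the cover relation if it has nonnegative combinations $g^-$ and $g^+$ that both follow it and satisfy $g_j^-(\varrho)<0<g_j^+(\varrho)$.

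\begin{lemma}\label{lem:signals}
If $r$ signals control every cover relation in a set $\CC$, then some $r$ strictly supermodular functions on $\OO(D)$ expose every cover relation in $\CC$.
\end{lemma}

\begin{proof}
Control is witnessed by finitely many strict inequalities. We may therefore add a small positive multiple of $z[1]+\cdots+z[i-1]$ to the $i$-th component of each signal and assume that all components are strictly order-preserving. Let $\varepsilon>0$ be small. To a signal $g$, associate the function
\[f_g(z)=\sum_{i=1}^N\varepsilon^i\,z[i]\,g_i(z),\]
which depends linearly on $g$.

Let $g$ be one of our $r$ signals, and let $x,y\in\OO(D)$ be incomparable. Take the least $i$ such that their prefixes of length $i$ are incomparable. We may assume that the prefix of $x$ of length $i-1$ is strictly below that of $y$, that $x[i]=1$, and that $y[i]=0$. By Lemma~\ref{lem:joins}, the join begins with the first $i-1$ entries of $y$ followed by $1$, and the meet begins with the first $i-1$ entries of $x$ followed by $0$. Hence,
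\[f_g(x\vee y)+f_g(x\wedge y)-f_g(x)-f_g(y)=\varepsilon^i(g_i(y)-g_i(x))+O(\varepsilon^{i+1})>0.\]
So $f_g$ is strictly supermodular.

Now let $\varrho\lessdot\varrho'$ belong to $\CC$, with pivot $j$ and combinations $g^\pm$. Given $z\notin\{\varrho,\varrho'\}$, choose $z^*\in\{\varrho,\varrho'\}$ to share the longest possible prefix with $z$. Let $i$ be the first slot in which $z$ and $z^*$ differ. Then $i$ is free at $z^*$, and our choice of $z^*$ ensures that $i\neq j$. For both $g=g^-$ and $g=g^+$, we get
\[f_g(z^*)-f_g(z)=\varepsilon^i(2z^*[i]-1)\,g_i(z^*)+O(\varepsilon^{i+1})>0.\]
On the other hand, $f_g(\varrho')-f_g(\varrho)=\varepsilon^jg_j(\varrho)+O(\varepsilon^{j+1})$ is negative for $g^-$ and positive for $g^+$. Some convex combination of $f_{g^-}$ and $f_{g^+}$ thus has $\{\varrho,\varrho'\}$ as its set of maximizers.
\end{proof}

We also need a version of these notions for a single column. A \dfn{column signal} for $v$ has one component for each slot in column $v$, and this component is an order-preserving function of the earlier entries in that column. We define following and controlling as before, but we consider only the slots in column $v$. The \dfn{type} of a cover relation $\varrho\lessdot\varrho'$ is the pair $(v,\omega)$, where $v$ is the column of its pivot and $\omega$ is the restriction of $\varrho$ to $[v-1]$.

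The following device produces both kinds of signals. Take either all of the slots or the slots of one column, and number them consecutively from $1$. A \dfn{test} is a tuple $\varphi$ in which $\varphi_h$ is an order-preserving function of the entries in slots $1,\ldots,h$. For $\delta>0$, the formula
\[R(\varphi)_i=\sum_{h<i}(2i-2h-1)\,\delta^h\varphi_h\]
defines a signal (or a column signal), because its coefficients are positive. It is linear in $\varphi$. Suppose $\varphi$ takes the same value $(b_h)_h$ at $\varrho$ and at $\varrho'$. Subtract from $R(\varphi)$ the constant signal whose $i$-th component is $\sum_{h}(2i-2h-1)\delta^hb_h$, with the sum over \emph{all} $h$. This constant signal is an affine function of $i$, so it lies in a fixed plane. At both $\varrho$ and $\varrho'$, the $i$-th component of the difference is
\begin{equation}\label{eq:register}
\sum_{h\geq i}(2h-2i+1)\,\delta^hb_h=\delta^i(b_i+O(\delta)).
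\end{equation}

Let $\ell=\lceil\log_2n\rceil$. For each of the $\ell$ binary digit positions, partition $[n]$ into two sets according to that digit of $w-1$, for $w\in[n]$. We call the resulting $2\ell$ sets \dfn{digit classes}. For distinct $w,w'\in[n]$, some digit class contains $w$ but not $w'$.

\begin{lemma}\label{lem:tower}
Let $\CC$ be a set of cover relations. Suppose that for each type, there are $r$ column signals that control all members of $\CC$ of that type. Then there are $r+2\ell+4$ signals that control all members of $\CC$.
\end{lemma}

\begin{proof}
Fix the $r$ column signals for each pair $(v,\omega)$, using zero signals if no member of $\CC$ has that type. Also fix the coefficients that witness control. Let $i$ be a slot in column $v$, and let $z\in\OO(D)$ restrict to $\omega$ on $[v-1]$. For $a\in[r]$, let $g^a_i(z)$ be the value at $z$ of the component for slot $i$ of the $a$-th column signal chosen for $(v,\omega)$. Let $\nu_i(z)$ count the $1$'s of $z$ in the columns before $v$.

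Choose $M\geq2\max|g^a_i|$. Then $g_i^a+M\nu_i$ is an order-preserving function of the first $i-1$ entries. Indeed, an increase in those entries either keeps $\omega$ fixed or raises $\nu_i$ by at least $1$.

Let $\delta>0$ be small. Let $e(i)$ be the last slot in the column of $i$, and put $\kappa_i=\delta^{e(i)+1/2}$. For a digit class $K$, let $\chi^K$ be the test with $\chi_h^K(z)=2z[h]-1$ if the column of $h$ belongs to $K$ and $\chi^K_h(z)=0$ otherwise. Our list consists of
\begin{itemize}
\item the $r$ signals $(\kappa_i(g^a_i+M\nu_i))_i$;
\item the $2\ell$ signals $R(\chi^K)$;
\item four constant signals whose nonnegative combinations fill the span of $(1)_i$, $(i)_i$, $(\kappa_i)_i$.
\end{itemize}

Let $\varrho\lessdot\varrho'$ be a member of $\CC$ with pivot $j$ in column $v$. By Lemma~\ref{lem:covers}, the test $\sum_{K\not\ni v}\chi^K$ takes the same value $(b_h)_h$ at $\varrho$ and $\varrho'$. We have $b_h=0$ for $h$ in column $v$. For all other $h$, the number $b_h$ is a positive integer multiple of $2\varrho[h]-1$. Our list has a nonnegative combination $g'$ whose values at $\varrho$ and $\varrho'$ are given by \eqref{eq:register}.

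Let $(t_a)_a$ be either of the two coefficient vectors that witness control in column $v$. Our list also has the nonnegative combination $g''$ given by
\[g''_i=\kappa_i\sum_at_a\bigl(g_i^a+M\nu_i-M\nu_j(\varrho)\bigr).\]
Evaluate $g'+g''$ at $z\in\{\varrho,\varrho'\}$. If $i$ is not in column $v$, the result is $\delta^i(b_i+O(\delta^{1/2}))$, which has the sign of $2z[i]-1$. If $i$ is in column $v$, then $\nu_i(z)=\nu_j(\varrho)$ and $g_i'(z)=O(\delta^{e(i)+1})$, so the result is
\[\kappa_i\Bigl(\sum_at_ag_i^a(z)+O(\delta^{1/2})\Bigr).\]
For sufficiently small $\delta$, all of the required signs are therefore correct.
\end{proof}

\section{Columns}\label{sec:columns}

Fix a type $(v,\omega)$. Let $V=\{s:s\prec v\}$ and $m=|V|$, and identify $s\in V$ with the slot $(s,v)$. For a cover relation $\varrho\lessdot\varrho'$ of this type, we keep the notation $S,S',u$ of Lemma~\ref{lem:covers}. Thus, $S'=S\cup\omega(u)$. In this setting, a test is a tuple $(\varphi_s)_{s\in V}$, where $\varphi_s(T)$ is an order-preserving function of $\{w\in T:w\geq s\}$ and $T$ stands for the ornament at $v$.

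\begin{lemma}\label{lem:criterion}
Let $\CC$ be a set of cover relations of type $(v,\omega)$. Suppose we have a list of $q$ tests and a vector space $\Pi\subseteq\RR^V$ that contains the constant functions. Assume that for each member of $\CC$, there are a sum $\varphi$ of tests from the list and a function $\theta\in\Pi$ such that $\varphi(S)=\varphi(S')$ and
\[\varphi_s(S)+\theta_s\quad\text{is}\quad\begin{cases}\text{positive}&\text{if $s\in S$ and $s$ is free at $\varrho$},\\ \text{zero}&\text{if $s=u$},\\ \text{negative}&\text{if $s\notin S'$}.\end{cases}\]
Then some $q+\dim\Pi+3$ column signals control all members of $\CC$.
\end{lemma}

\begin{proof}
Write $V=\{s_1>\cdots>s_m\}$. Take the column signals $R(\varphi)$ for the $q$ given tests. Add $\dim\Pi+3$ constant signals whose nonnegative combinations fill the span of $(1)_i$, $(i)_i$, and all $(\delta^i\theta_{s_i})_i$ with $\theta\in\Pi$. Fix a small $\zeta>0$. By \eqref{eq:register}, each member of $\CC$ has two nonnegative combinations whose $i$-th components at both $\varrho$ and $\varrho'$ are
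\[\delta^i\bigl(\varphi_{s_i}(S)+\theta_{s_i}\pm\zeta+O(\delta)\bigr).\]
For small $\delta$, these have opposite signs at the pivot. Suppose $s\neq u$ is free at $\varrho$ or $\varrho'$. By Lemma~\ref{lem:covers}(b), either $s\notin S'$ or $s\in S$. In the first case, both combinations are negative at $s$. In the second, $s$ is neither blocked nor forced at $\varrho$, so both are positive.
\end{proof}

For $s\in V$ and $Z\subseteq V$, let $\pi_s^Z(T)$ be $1$ if $T$ contains a directed path from $s$ to $v$ with no vertex in $Z$, and let it be $0$ otherwise. This function can serve as the component $\varphi_s$ of a test. It vanishes when $s\notin T$. By Lemma~\ref{lem:covers}(a),
\begin{equation}\label{eq:avoid}
\pi_s^Z(S)=\pi_s^Z(S')\quad\text{whenever }u\in Z.
\end{equation}

\begin{lemma}\label{lem:short}
Some $2\ell+6$ column signals control all cover relations of type $(v,\omega)$ whose pivots are short.
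\end{lemma}

\begin{proof}
Let $A$ be the set of $s\in V$ such that $(s,v)$ is short. We apply Lemma~\ref{lem:criterion} with the $2\ell$ tests $(\pi_s^{A\cap K})_s$, where $K$ ranges over the digit classes. Let $\Pi$ consist of the polynomials in $s$ of degree at most $2$.

Suppose $u\in A$, and let $\varphi$ be the sum of the tests with $u\in K$. Then $\varphi(S)=\varphi(S')$ by \eqref{eq:avoid}. Given $s\in S\cap V$, choose a path from $s$ to $v$ in $S$. It contains at most one element of $A$, and it does not contain $u$. So it avoids $A\cap K$ for some digit class $K$ containing $u$. Hence, $\varphi_s(S)\geq1$. For $s\notin S$, we have $\varphi_s(S)=0$. We may take $\theta_s=-(s-u)^2/n^2$.
\end{proof}

\begin{lemma}\label{lem:all}
Some $\lfloor m/2\rfloor+2\ell+6$ column signals control all cover relations of type $(v,\omega)$.
\end{lemma}

\begin{proof}
For $s,w\in V$, write $s\sqsubseteq w$ if $s\in\omega(w)$. This is a partial order, and $S\cap V$ is always an order ideal for it. We first find a set $Y\subseteq V$ and disjoint chains $B_1,\ldots,B_r$ of this order such that $|Y|+r\leq m/2$ and
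\begin{equation}\label{eq:cheap}
\omega(w)\setminus\{w\}\subseteq Y\quad\text{for all }w\in V\setminus(B_1\cup\cdots\cup B_r).
\end{equation}
If every antichain has at most $m/2$ elements, take $Y=\emptyset$ and use Proposition~\ref{prop:Dilworth}. Otherwise, let $A$ be an antichain with more than $m/2$ elements. Let $Y$ be the set of elements strictly below some element of $A$, and let the chains be the singleton subsets of $V\setminus(A\cup Y)$. Then $|Y|+r=m-|A|$, and \eqref{eq:cheap} holds.

Choose a bijection $\xi\colon V\to[m]$ that maps each of the chains increasingly onto a set of consecutive integers. Let $\Pi$ consist of the functions that agree outside $Y$ with a polynomial in $\xi$ of degree at most $2$. Then $\dim\Pi\leq|Y|+3$. We use the following $r+2\ell$ tests.
\begin{itemize}
\item For each of the chains $B$, let $\varphi^B_s=\pi_s^{Z(B,s)}$, where $Z(B,s)=\{w\in B:s\sqsubseteq w\}$.
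\item For each digit class $K$, let $\psi_s^K(T)$ be $1$ if $s\in(T\cap K)\setminus Y$ and $0$ otherwise.
\end{itemize}
It remains to verify the hypothesis of Lemma~\ref{lem:criterion}.

\medskip
\noindent{\bf Case 1.} Suppose $u$ belongs to one of the chains, say $B$. Take $\varphi=\varphi^B$.

We check that $\varphi_s(S)=\varphi_s(S')$. If $s\sqsubseteq u$, this follows from \eqref{eq:avoid}. If $s\notin S'$, both sides are $0$. In the remaining case, $s\in S$ and $s\not\sqsubseteq u$. Each $w\in Z(B,s)$ then satisfies $w\not\sqsubseteq u$, so $u\sqsubseteq w$ because $B$ is a chain. Since $u\notin S$, it follows that $Z(B,s)\cap S=\emptyset$. Both sides are therefore $1$.

Let $\alpha=\min\xi(B)-1/2$, and take
\[\theta_s=(\xi(s)-\alpha)(\xi(u)-\xi(s))/m^2.\]
This number is positive if $s\in B$ is strictly below $u$, is zero if $s=u$, and lies in $(-1,0)$ otherwise.

Suppose $s\in S$ is free at $\varrho$. If $s\in B$, then $s$ is strictly below $u$, so $\theta_s>0$. If $s\notin B$, then $Z(B,s)\cap S=\emptyset$ because $s$ is not forced, so $\varphi_s(S)=1$. Either way, $\varphi_s(S)+\theta_s>0$. Next, $\varphi_u(S)+\theta_u=0$. Finally, if $s\notin S'$, then $s\not\sqsubseteq u$, so $\varphi_s(S)+\theta_s=\theta_s<0$.

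\medskip
\noindent{\bf Case 2.} Suppose $u$ belongs to none of the chains. Take $\varphi=\sum_{K\not\ni u}\psi^K$.

By \eqref{eq:cheap}, we have $S'\setminus S\subseteq Y\cup\{u\}$, so $\varphi(S)=\varphi(S')$. Moreover, $\varphi_s(S)\geq1$ if $s\in S\setminus Y$, and $\varphi_s(S)=0$ otherwise. For $s\notin Y$, take $\theta_s=-(\xi(s)-\xi(u))^2/m^2$. For $s\in Y$, take $\theta_s$ to be $1$ if $s\in S$, to be $0$ if $s=u$, and to be $-1$ otherwise. Then $\varphi_s(S)+\theta_s$ has the required signs.

\medskip
Lemma~\ref{lem:criterion} now yields at most $r+2\ell+|Y|+6$ column signals, and we can pad this list with zero signals.
\end{proof}

We are ready to assemble the polytope.

\begin{proof}[Proof of Theorem~\ref{thm:true}]
Delete the isolated vertices of $D$. Each remaining vertex lies in a short slot, so $n\leq2k$. Each $s\prec v$ is the first element of a short slot, so $m\leq k$ in every column. Combining Lemmas~\ref{lem:short} and \ref{lem:all} with Lemmas~\ref{lem:tower} and \ref{lem:signals}, we obtain
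\begin{itemize}
\item a list $\mathcal F$ of $\lfloor k/2\rfloor+4\ell+10$ strictly supermodular functions that exposes every cover relation;
\item a list $\mathcal G$ of $4\ell+10$ strictly supermodular functions that exposes every cover relation with a short pivot.
\end{itemize}
We claim that $k\geq24\ell+62$. If $\ell\leq10$, this holds because $k\geq302$. If $\ell\geq11$, then $k\geq n/2>2^{\ell-2}\geq24\ell+62$.

It follows that one copy of $\mathcal F$ and two copies of $\mathcal G$ have total length $\lfloor k/2\rfloor+12\ell+30\leq k-1$. Concatenate them, and repeat a function as often as necessary to obtain $f_1,\ldots,f_{k-1}$.

Let $\varrho\lessdot\varrho'$. Short slots are never forced, so Lemma~\ref{lem:covers}(b) shows that the pivot is the only short slot in which $\varrho$ and $\varrho'$ can differ. If the pivot is not short, then no $\sigma_c$ changes, and $\mathcal F$ exposes the cover relation. If the pivot is short, then exactly one $\sigma_c$ changes. At least one copy of $\mathcal G$ does not use the index $c$, and this copy exposes the cover relation. Proposition~\ref{prop:cube} completes the proof.
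\end{proof}

\section{Future Directions}\label{sec:future}

It would be good to know the complete list of acyclic counterexamples. In particular, is $\XX$ the only directed tree whose ornamentation lattice is not polytopal? Proposition~\ref{prop:lower} gives no information beyond dimension $5$, so a larger counterexample would seem to require a new obstruction.

Theorem~\ref{thm:true} uses acyclicity both to order the slots and to obtain a large Boolean quotient. Are there still only finitely many counterexamples without isolated vertices when directed cycles are allowed? A natural first case is the lattice of preorders on $[n]$ for $n\geq4$.

Finally, our polytopes have many edges that are not cover relations. For which directed graphs $D$ is the Hasse diagram of $\OO(D)$ itself the oriented graph of a polytope?

\end{document}
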